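\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\parskip \medskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Steady states of a line of queues with non-exponential service times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We study a network of single-server queues on $\Z$ in which a customer moves to a random neighbouring site after each service. The service times have an arbitrary law bounded away from zero and infinity, so that the network is in general neither attractive nor of product form. We prove that there is at most one translation-invariant steady state at each density. For symmetric routing we prove that such a state exists at every density, that it attracts all translation-invariant initial laws of that density in time average, and that it is the thermodynamic limit of closed networks on rings.

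\section{Introduction}
This paper is about the generalized Jackson network on the integer line, also known as the zero-range process with non-exponential holding times. Every site of $\Z$ carries a server and a queue of unlimited capacity. A server treats one customer at a time and works whenever its site is occupied. The service times are independent copies of a random variable $S$. At the end of a service, the customer jumps to the right with probability $q\in(0,1)$ and to the left otherwise. We assume that $S$ is bounded away from zero and infinity. After a choice of the unit of time, this reads
$$1\le S\le b \qquad\text{for some integer } b.$$
Nothing else is required of $S$. It may be continuous, lattice-valued or constant.

A configuration is a family $\zeta=(\eta(x),r(x))_{x\in\Z}$, where $\eta(x)$ is the number of customers at $x$ and $r(x)\in(0,b]$ is the residual time of the current service, with $r(x)=0$ at empty sites. The configurations form a right-continuous Markov process $(\zeta_t)_{t\geq 0}$. A \textit{steady state} is a translation-invariant stationary law of this process. We say that a translation-invariant law \textit{has density} $\mu\in[0,\infty)$ if the spatial averages of $\eta$ converge to $\mu$ almost surely. The \textit{throughput} $a(\nu)$ of a steady state $\nu$ is the mean number of services completed per site and per unit of time.

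The basic question for an infinite network is whether the conserved density determines its equilibrium. It belongs to the programme, going back to Dobrushin, of treating large queueing networks as interacting particle systems; see the survey \cite{KPS}. For exponential service times the answer is classical: the steady states are the mixtures of products of geometric laws \cite{Andjel}. For general service times, answers are available in two settings. The first is a line in which all customers move in the same direction, so that each server transforms an input process independent of its own service times. There, Chang \cite{Chang} and Prabhakar \cite{Prabhakar} proved uniqueness and attractiveness of the fixed points of this transformation, and Mairesse and Prabhakar \cite{MP} proved their existence for an unbounded set of parameters. The second is the mean-field limit, in which the flows become Poissonian, studied by Rybko and Shlosman \cite{RS}.

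On a lattice with feedback, the input of a server depends on its own past output, and neither approach applies. To our knowledge the question has remained open there, already on $\Z$, apart from the special cases in which the process is attractive. We settle it on $\Z$ for the service laws described above. Our first result holds for any bias.

\begin{theorem}\label{thm:unique}
For every $q\in(0,1)$ and $\mu\in[0,\infty)$, there is at most one steady state with density $\mu$.
\end{theorem}

For symmetric routing we obtain a complete description. The same dynamics can be run on the ring $\Z/n\Z$, whose configurations we regard as periodic configurations on $\Z$.

\begin{theorem}\label{thm:exist}
Let $q=1/2$. For every $\mu\in[0,\infty)$ there is a steady state $\nu_\mu$ with density $\mu$, and $a(\nu_\mu)$ is strictly increasing in $\mu$. If $\pi_n$ is a rotation-invariant stationary law of the ring with $n$ sites and $N_n$ customers, and $N_n/n\to\mu$, then $\pi_n$ converges weakly to $\nu_\mu$.
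\end{theorem}

\begin{theorem}\label{thm:converge}
Let $q=1/2$. If $\zeta_0$ has a translation-invariant law with density $\mu$, then
$$\frac1t\int_0^t \PP(\zeta_u\in\cdot\,)\,du\longrightarrow\nu_\mu\qquad\text{weakly as } t\to\infty .$$
\end{theorem}

\begin{remark}
The density is conserved, so conditioning a steady state on it gives steady states again. Hence, for $q=1/2$, the steady states with finite mean queue length are exactly the mixtures of the $\nu_\mu$ with finite mean. The time average in Theorem \ref{thm:converge} cannot be removed in general: if $S=1$ and all residual times are initially equal, then all jumps are synchronized forever.
\end{remark}

Section \ref{sec:words} describes the method. Section \ref{sec:coupling} constructs the coupling on which all the proofs rest, and Section \ref{sec:sync} gives a criterion for the coupled networks to synchronize. The three theorems are proved in Sections \ref{sec:unique}, \ref{sec:exist} and \ref{sec:converge}.

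\section{Overview of the proofs}\label{sec:words}
For attractive systems one couples two copies so that their common particles jump together, and then shows that the discrepancies disappear \cite{Liggett, Andjel}. Such a coupling does not exist here. Take $S=1$ and a customer who reaches an empty server at time $1/2$. It leaves at time $3/2$. If an extra customer is present at time $0$, the departures occur at times $1$ and $2$. Thus one discrepancy changes the timing of other customers, who in turn affect further ones.

We therefore ask that common customers follow the same instructions, but not at the same times. We work with stacks of instructions attached to the sites, as in \cite{DF, BF, RollaSid}. The unmatched customers, which we call \textit{ghosts}, play the role of second-class particles and walk with instructions of their own. (The name comes from the auxiliary walkers of \cite{LBG}.) The new ingredient is a rule deciding when a ghost is served. Under this rule no ghost is ever created, and \textit{the delays caused by ghosts do not accumulate}: every shared service begins in the two networks at times that differ by at most $b+1$.

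Ghosts of the two networks annihilate when they meet. At equal densities they disappear, and the only remaining difference between the networks is a bounded field of delays. We compare one network with time shifts of the other and count the sign changes of the difference of the work done. Away from ghosts this number cannot increase, as for cooperative tridiagonal systems \cite{Smillie}, and the randomness of the routing makes it decrease. Hence the delay becomes locally constant, which is enough to identify time averages.

For existence we take a limit of rings. A limit point could a priori be a mixture of several densities, or lose mass into long queues. Both possibilities are excluded by a quadratic Lyapunov identity, combined with the strict monotonicity of the throughput that the coupling provides.

\section{Stack representation and coupling}\label{sec:coupling}
An \textit{instruction} is a pair consisting of a duration, distributed as $S$, and an independent direction. The network is obtained by giving each site an independent stack of i.i.d.\ instructions, which its successive services use in order. A service in progress at time $0$ lasts for $r(x)$ and has its own independent direction.

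At a given site, the beginnings of services are at least one unit of time apart, and so are their ends. The jumps in any interval $(t,t+1]$ come from services in progress at time $t$. In particular the process is well defined, and the flux through an edge in a bounded time is bounded. Thus the density is conserved, and $\EE\eta_t(0)=\mu$ for all $t$ if the initial law has density $\mu$.

We now couple two networks $\zeta^1,\zeta^2$. Their initial configurations are independent, and their laws are translation invariant with densities $\mu_1,\mu_2$. Throughout, we set
$$L=b+1,\qquad \kappa=\min\{q,1-q\}.$$

\paragraph*{Ghosts.}
Each customer waiting at time $0$ counts as an \textit{arrival} at its site at time $0$. Each service produces an arrival at its destination, whose time and place are known as soon as the service begins. Every service will be declared \textit{shared} or \textit{private}, and those in progress at time $0$ are private. Arrivals produced by shared services are \textit{regular}. All other arrivals are \textit{ghosts} when they are created. The \textit{type} of a ghost is the index of its network. Its \textit{position} is the site of the arrival, even if the arrival time lies in the future.

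Two things can happen to a ghost. It can be used up by a private service at its site, in which case we identify it with the arrival produced by that service and say that it \textit{moves}. Or it can be \textit{annihilated} together with a ghost of the other type at the same site, in which case both become regular arrivals, with unchanged arrival times. Whenever a choice among ghosts is needed, we make it by means of i.i.d.\ uniform labels.

For network $i$ at site $x$, let $A^i_t(x)$ and $g^i_t(x)$ be the numbers of regular arrivals and of ghosts with arrival time at most $t$. Let $n^i_t(x)$ be the number of shared services begun by time $t$. Since each private service uses up one arrival,
\begin{equation}\label{eq:waiting}
\#\{\text{customers waiting at } x \text{ at time } t\}=A^i_t(x)-n^i_t(x)+g^i_t(x).
\end{equation}

\paragraph*{The rule.}
\textit{Round} $m$ treats the services that begin in $[m,m+1)$. There is at most one per site and network, and their starting times are determined by the previous rounds. The round has two \textit{phases}. We first treat these services in network $1$, at all sites in parallel, and then those in network $2$. Before round $0$, and after each phase, we annihilate pairs of ghosts until each site holds ghosts of one type at most.

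Suppose that network $i$ is about to begin a service at $x$ at time $t$, and let $j$ be the other network. Let $n^i(x),n^j(x)$ be the numbers of shared services at $x$ treated so far. The service is declared
\begin{equation}\label{eq:rule}
\text{shared if } A^i_t(x)>n^i(x)\ \text{ or }\ n^j(x)>n^i(x),\qquad\text{and private otherwise.}
\end{equation}
The $k$-th shared service at $x$ uses the same instruction in both networks, and this instruction is drawn afresh when it is first needed. A private service draws a fresh instruction of its own and moves a ghost of type $i$ with arrival time at most $t$. Such a ghost exists by \eqref{eq:waiting}, because a customer is waiting and $A^i_t(x)\le n^i(x)$.

The construction is translation invariant. A ghost moves at most once per round, and at most two instructions are drawn per site and round. If we prescribe the directions of at most $k$ future draws, each in terms of the preceding phases, then the prescription is obeyed with conditional probability at least $\kappa^k$.

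\begin{lemma}[Marginals]\label{lem:marginals}
Each of $\zeta^1,\zeta^2$ has the law of the network with the given initial configuration.
\end{lemma}
\begin{proof}
By \eqref{eq:rule}, a network that is behind at $x$ begins only shared services there until it has caught up. Hence network $i$ uses the draws at $x$ that are shared or private to $i$, in the order in which they are drawn. Whether a draw enters the stack of network $i$, and in which position, is therefore determined by the preceding phases. The draws of a phase are i.i.d.\ and independent of the preceding phases. By successive conditioning, the stacks of network $i$ are i.i.d.\ and independent of the initial configuration and of the directions of the initial services. (Stacks that remain finite are completed with independent instructions.)
\end{proof}

\begin{lemma}[Bounded delay]\label{lem:delay}
If one network begins its $k$-th shared service at $x$ at time $t$, then the other one begins it by time $t+L$.
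\end{lemma}
\begin{proof}
We use induction on the round $m$ containing $t$. Let $i$ be the network that begins the service at time $t$, and $j$ the other one. If $j$ has already treated this service, its starting time is less than $m+1$ and we are done. Otherwise \eqref{eq:rule} gives $A^i_t(x)\ge k$.

Each of these regular arrivals has a counterpart in network $j$ that occurs by time $t+L$. If it comes from a shared service, then that service began in network $i$ before round $m$, and the induction hypothesis applies. If it comes from an annihilation, then the other ghost was created no later than round $m$, so its arrival time is less than $m+1+b\le t+L$. Thus $A^j_{t+L}(x)\ge k$. By induction, network $j$ also completes its first $k-1$ shared services at $x$ by time $t+L$.

Suppose that it has not begun the $k$-th one by then. By \eqref{eq:rule} it begins no private service at $x$ between the end of round $m$ and time $t+L$, and earlier private services end before $m+1+b\le t+L$. So the server is idle at time $t+L$. But \eqref{eq:waiting} shows that a customer is waiting, a contradiction.
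\end{proof}

We will often use two consequences of Lemma \ref{lem:delay}. First, $|n^1_t(x)-n^2_t(x)|\le L$. Second,
\begin{equation}\label{eq:old}
\text{every service whose instruction is drawn before round $m$ ends by time $m+2L$.}
\end{equation}
The initial services also end by that time.

\begin{lemma}[Evacuation]\label{lem:evac}
Let $T_M=b(M+4L)+4L$. Suppose that $\eta^1_m(x)+\eta^2_m(x)\le M$, and that all instructions drawn at $x\pm1$ in rounds $m,\dots,m+T_M-1$ point away from $x$. Then, at the beginning of round $m+T_M$, the site $x$ is empty in both networks and holds no ghost.
\end{lemma}
\begin{proof}
By \eqref{eq:old}, each network receives at most $4L$ customers at $x$ during $(m,m+2L]$, and none afterwards until time $m+T_M$. So $x$ is empty in both networks during $[m+T_M-2L,\,m+T_M]$. At the end of this interval $n^1(x)=n^2(x)$ by Lemma \ref{lem:delay}. No arrival at $x$ is pending, so $A^1(x)=A^2(x)$. Now \eqref{eq:waiting} gives $g^1(x)=g^2(x)$. Since only one type of ghost can be present, both numbers vanish.
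\end{proof}

Finally, each annihilation removes one of the initial ghosts of type $1$. By the mass-transport principle,
\begin{equation}\label{eq:annih}
\EE[\text{total number of annihilations at the origin}]\le\mu_1 .
\end{equation}

\section{Synchronization}\label{sec:sync}
We write $u_m\leadsto0$ if the Ces\`aro means of a nonnegative sequence $(u_m)$ tend to zero. Let $h_m$ be the probability that the origin holds a ghost at the beginning of round $m$.

\begin{proposition}\label{prop:sync}
If $h_m\leadsto0$, then for every bounded local Lipschitz function $f$,
$$\frac1t\int_0^t\big(\EE f(\zeta^1_u)-\EE f(\zeta^2_u)\big)\,du\longrightarrow0\qquad\text{as } t\to\infty.$$
\end{proposition}

Call a space-time box \textit{quiet} if none of its sites holds a ghost at any stage of a round that meets its time interval. Under the hypothesis of the proposition, the probability that a fixed box translated to time $m$ is not quiet is $\leadsto0$. Below, $m\ge3L$.

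Let $\sigma^i(x,k)$ be the time at which network $i$ begins its $k$-th shared service at $x$, and let
$$\delta(x,k)=\sigma^2(x,k)-\sigma^1(x,k)\in[-L,L].$$
Let $W^i(x,t)$ be the time spent by network $i$ on shared services at $x$ up to time $t$. For $s\in[-L,L]$, set
$$v^s(x,t)=W^1(x,t)-W^2(x,t+s).$$
This is a continuous, piecewise linear function of $t$. For a shared service at $x$ with duration $S$, starting times $\sigma^1,\sigma^2$ and delay $\delta$, the definition gives
\begin{equation}\label{eq:signs}
\begin{aligned}
\delta>s&\ \Longrightarrow\ v^s(x,\cdot)>0\ \text{ on }(\sigma^1,\ \sigma^2-s+S),\\
\delta<s&\ \Longrightarrow\ v^s(x,\cdot)<0\ \text{ on }(\sigma^2-s,\ \sigma^1+S).
\end{aligned}
\end{equation}

\begin{lemma}[Paths of constant sign]\label{lem:paths}
Suppose that $[x-T-2,x+T+2]\times[m-3L,m+T+L]$ is quiet, that $t\in[m,m+T]$, and that $v^s(x,t)\ne0$. Then there is a nearest-neighbour path that starts at time $m$, ends at $(x,t)$, and has the following properties.
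\begin{enumerate}
\item[(i)] The sign of $v^s$ is constant along the path. At the time of a jump, both sites have this sign.
\item[(ii)] The path makes at most $u+2$ jumps in any time interval of length $u$.
\item[(iii)] A jump from $y$ at time $t'$ follows the direction of a shared instruction at $y$. One network has completed this instruction by time $t'+L$, and the other has not completed it by time $t'-L$.
\end{enumerate}
\end{lemma}
\begin{proof}
We treat $v^s(x,t)>0$, the other case being symmetric, and build the path backwards. If $v^s(x,\cdot)>0$ on $[m,t]$, the path stays at $x$. Otherwise let $t_0\geq m$ be the last zero of $v^s(x,\cdot)$ before $t$. Just after $t_0$, network $1$ works on a shared service at $x$. Just after $t_0+s$, network $2$ does not. Since $W^1(x,t_0)=W^2(x,t_0+s)$, there is $k$ such that network $2$ has completed exactly $k-1$ shared services at time $t_0+s$, while network $1$ begins its $k$-th one at time $t_0$.

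Because the box is quiet, at these times $x$ holds no ghost and has no private service in progress. So network $2$ is idle, and \eqref{eq:waiting} gives
$$A^2_{t_0+s}(x)=k-1,\qquad A^1_{t_0}(x)\ge k .$$
Again by quietness, all arrivals at $x$ coming from earlier annihilations occur before time $m-L$. They contribute equally to the two counts. Hence there is a shared instruction at a neighbour $y$, pointing to $x$, that network $1$ has completed by time $t_0$ and network $2$ has not completed by time $t_0+s$. Its delay exceeds $s$, and network $1$ began it by time $t_0-1$.

By \eqref{eq:signs}, $v^s(y,\cdot)>0$ on $(t_0-1,t_0+\epsilon]$ for some $\epsilon\in(0,1)$. We take $\epsilon<t-t_0$, and so small that network $2$ has not completed the instruction by time $t_0+\epsilon+s$. We let the path jump from $y$ to $x$ at time $t_0+\epsilon$, and repeat the construction from $(y,t_0+\epsilon)$. The successive zeros are at least one unit of time apart. This gives (ii), and keeps the path inside the box.
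\end{proof}

By (i), two paths of opposite signs never meet, and so they preserve their order. For an interval $I\subset\Z$, let $Z^s_m(I)$ be the number of sign changes of $v^s(\cdot,m)$ on $I$, zeros being ignored. The number of sign changes on an interval is at least the sum of the numbers on disjoint subintervals.

\begin{lemma}\label{lem:changes}
If $h_m\leadsto0$, then $\PP\big(Z^s_m([-R,R])\ge1\big)\leadsto0$ for all $s\in[-L,L]$ and $R\in\mathbb N$.
\end{lemma}
\begin{proof}
We drop $s$ from the notation and fix $R$ and $M$. Let
$$Q_z=[z-R,z+R],\qquad Q_z'=[z-R-5L,\,z+R+5L].$$
For an integer $T\geq 4L$ to be chosen, call $z$ \textit{good} at time $m$ if the following conditions hold.
\begin{enumerate}
\item[(a)] $Z_m(Q_z)\ge4$, and the two networks together have at most $M$ customers in $Q'_z$ at time $m$.
\item[(b)] In rounds $m+L,\dots,m+T+L$, all instructions drawn at the sites $x\le z$ of $Q'_z$ point to the right, all those drawn at the sites $x>z$ of $Q_z'$ point to the left, and all those drawn at the two sites adjacent to $Q_z'$ point away from $Q'_z$.
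\end{enumerate}
Condition (a) is determined before round $m+L$. Given (a), condition (b) therefore has probability at least $c=c(R,T)>0$.

Suppose that $z$ is good. By \eqref{eq:old}, all jumps from the sites named in (b) during $(m+3L,m+T+L]$ follow the prescribed directions. No customer enters $Q_z'$ during this period, and the sites of $Q'_z$ empty one after the other towards $\{z,z+1\}$. We choose $T=T(R,M)$ so large that $Q'_z\setminus\{z,z+1\}$ is empty in both networks throughout $[m+T-L,m+T+L]$. By Lemma \ref{lem:delay},
\begin{equation}\label{eq:funnel}
v(\cdot,m+T)=0\quad\text{on } Q_z'\setminus\{z,z+1\}.
\end{equation}
Consider a path as in Lemma \ref{lem:paths} that starts in $Q_z$ at time $m$ and ends at time $m+T$. By (ii), it stays in $Q_z'$ until time $m+4L$. By (iii) and \eqref{eq:old}, its later jumps follow the prescribed directions, so it stays in $Q'_z$ until the end. By \eqref{eq:funnel}, it ends at $z$ or $z+1$.

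Now fix $N$, put $N'=N+T+R+2$, and let $G_m$ be the number of good $z\in(2R+1)\Z\cap[-N,N]$. We claim that, if $[-N',N']\times[m-3L,m+T+L]$ is quiet, then
\begin{equation}\label{eq:drop}
Z_{m+T}([-N,N])\le Z_m([-N',N'])-G_m .
\end{equation}
Let $k$ be the left-hand side. The claim is clear if $k=0$. Otherwise, take $k+1$ sites of $[-N,N]$ with alternating signs at time $m+T$. Their paths start from $k+1$ distinct sites of $[-N',N']$ with alternating signs at time $m$. Each good $Q_z$ contains at most two of these starting sites. The rest of $[-N',N']$ consists of at most $G_m+1$ intervals $I$, and each of them contains at most $Z_m(I)+1$ starting sites. Thus
$$k+1\le\sum_I Z_m(I)+3G_m+1,\qquad\text{while}\qquad Z_m([-N',N'])\ge\sum_I Z_m(I)+4G_m .$$
This proves \eqref{eq:drop}.

We have $Z_m([-N',N'])\le Z_m([-N,N])+2(N'-N)$. Take expectations in \eqref{eq:drop} and average over $m$. The terms $\EE Z_m([-N,N])$ telescope, and the non-quiet event is negligible because all the variables are bounded. Hence the upper Ces\`aro limit of $\EE G_m$ is at most $2(T+R+2)$. On the other hand,
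$$\EE G_m\ge \frac{cN}{2R+1}\,\PP\big(\text{(a) holds at } z=0\big).$$
Letting $N\to\infty$ shows that the last probability is $\leadsto0$. Letting $M\to\infty$ and using Markov's inequality, we get $\PP(Z_m(Q_0)\ge4)\leadsto0$ for every $R$.

Finally, let $I$ be an interval that contains $K$ disjoint translates of $Q_0$. Counting the translates that contain a sign change gives
$$K\,\PP(Z_m(Q_0)\ge1)\le3+K\,\PP(Z_m(I)\ge4).$$
As $K$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sync}]
Let $f$ depend on the sites of $[-\ell,\ell]$. Fix an integer $H>8L$ and $\gamma\in(0,1)$, and put $R=\ell+H+3$. Let $E_m$ be the event that $[-R,R]\times[m-3L,m+H+L]$ is quiet and that $Z_m^s([-R,R])=0$ for all $s\in\gamma\Z\cap[-L,L]$. By Lemma \ref{lem:changes}, $\PP(E_m^c)\leadsto0$.

Suppose that $E_m$ occurs. Let $\mathcal S$ be the set of shared services that network $1$ begins in $[-\ell-1,\ell+1]$ during $[m,m+H)$. If two of their delays satisfied $\delta<s<\delta'$ for some $s\in\gamma\Z$, then \eqref{eq:signs} and Lemma \ref{lem:paths} would produce both signs of $v^s(\cdot,m)$ in $[-R,R]$. So there is $s_*\in[-L,L]$ such that all the delays in $\mathcal S$ are within $\gamma$ of $s_*$.

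Take $t\in[m+4L,m+H-4L]$ at distance more than $\gamma$ from the beginning and the end, in network $1$, of every service of $\mathcal S$. Then a shared service in $[-\ell-1,\ell+1]$ has begun by time $t$ in network $1$ if and only if it has begun by time $t+s_*$ in network $2$, and the same holds for its end. For services outside $\mathcal S$, this follows from Lemma \ref{lem:delay}. By quietness and \eqref{eq:waiting}, the configurations $\zeta^1_t$ and $\zeta^2_{t+s_*}$ have the same queue lengths on $[-\ell,\ell]$, and their residual times there differ by at most $\gamma$.

The excluded times have Lebesgue measure at most $C(1+\gamma H)$, where $C$ denotes constants depending only on $f$ and $b$. Therefore, on $E_m$,
$$\Big|\int_m^{m+H}\big(f(\zeta^1_t)-f(\zeta^2_t)\big)\,dt\Big|\le C(1+\gamma H).$$
Take expectations, average over $m$ and divide by $H$. Letting $H\to\infty$ and $\gamma\to0$ completes the proof.
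\end{proof}

\section{Proof of Theorem \ref{thm:unique}}\label{sec:unique}
Couple two steady states with the same density $\mu$. By Proposition \ref{prop:sync}, it suffices to show that $h_m\to0$. Fix a finite interval $I$, and let $B_m$ be the event that $I$ holds ghosts of both types at the beginning of round $m$.

We first show that $\PP(B_m)\to0$. Suppose that $B_m$ occurs and that $I$ contains at most $M$ customers at time $m$. Choose two ghosts of opposite types in $I$, and denote their current positions by $x<y$. Until the first annihilation in $I$, we prescribe the following directions. A draw that moves one of the two ghosts points towards the other one. Every other draw at $x\pm1$ points away from $x$.

By Lemma \ref{lem:evac}, one of the two ghosts moves or is annihilated within a time that is bounded in terms of the number of customers at $x$. Each move reduces $y-x$ by one, and an annihilation takes place if they meet. The number of customers in $I$ grows by at most four per round. Hence there are $T$ and $c>0$, depending only on $|I|$, $M$, $b$ and $q$, such that an annihilation occurs in $I$ within $T$ rounds with conditional probability at least $c$. By \eqref{eq:annih},
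$$\sum_m\PP\big(B_m,\ I\text{ contains at most } M\text{ customers at time } m\big)<\infty .$$
Since $M$ is arbitrary, Markov's inequality gives $\PP(B_m)\to0$.

Let $G^i_m$ be the number of ghosts of type $i$ in $I$ at the beginning of round $m$. The number of customers of network $i$ in $I$ is the sum of $G^i_m$, the number of past annihilations in $I$, and the net number of shared jumps into $I$. This holds up to a bounded error, due to private services in progress at the two boundary edges. By Lemma \ref{lem:delay}, the net numbers of shared jumps in the two networks differ by a bounded amount. Thus
$$|G^2_m-G^1_m|\le\Big|\sum_{x\in I}\big(\eta^2_m(x)-\eta^1_m(x)\big)\Big|+C,$$
where $C$ depends only on $b$. Outside $B_m$, the left-hand side is the total number of ghosts in $I$. Counting the sites that hold a ghost, we obtain
$$h_m\le\PP(B_m)+\frac{C}{|I|}+\sum_{i=1,2}\EE\Big|\frac1{|I|}\sum_{x\in I}\eta^i_m(x)-\mu\Big| .$$
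By stationarity the last sum does not depend on $m$, and by the ergodic theorem it tends to zero as $|I|\to\infty$. Hence $h_m\to0$. \qed

\section{Proof of Theorem \ref{thm:exist}}\label{sec:exist}
From now on $q=1/2$. We set $a_*=1/\EE S$ and $c(x)=\mathbf 1\{0<r(x)\le1\}$. The latter is the number of services that end at $x$ during the next unit of time, so $a(\nu)=\nu(c(0))$ for any steady state $\nu$.

\subsection{Monotonicity of the throughput}
The next lemma does not require stationarity.

\begin{lemma}\label{lem:extinct}
If $\mu_1\le\mu_2$, then the mean number of ghosts of type $1$ per site tends to $0$, and that of type $2$ tends to $\mu_2-\mu_1$.
\end{lemma}
\begin{proof}
By Fatou's lemma, $\liminf_m(\eta^1_m(x)+\eta^2_m(x))<\infty$ almost surely for each $x$. By Lemma \ref{lem:evac} and the conditional Borel--Cantelli lemma, $x$ is free of ghosts at the beginning of infinitely many rounds. So a ghost that is never annihilated moves infinitely often.

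Fix two ghosts of opposite types. Consider the difference of their positions after each phase, stopped when one of them is annihilated. Since they move in different phases, with fresh symmetric directions, this is a martingale with steps in $\{-1,0,1\}$. It is stopped if it reaches zero, so it never changes sign and converges. Consequently, almost surely, one of the two ghosts is annihilated.

Let $\mathcal I$ be the $\sigma$-field of translation-invariant events of the whole construction. Let $\gamma^i_m$ be the conditional mean, given $\mathcal I$, of the number of ghosts of type $i$ at the origin at the beginning of round $m$. Annihilations remove equally many ghosts of each type, so mass transport gives $\gamma^2_m-\gamma^1_m=\mu_2-\mu_1$. It also shows that $\gamma^i_m$ decreases to the density $\gamma^i_\infty$ of the initial ghosts of type $i$ that are never annihilated. On $\{\gamma^1_\infty>0\}$ we have $\gamma^2_\infty>0$ as well, so there are such ghosts of both types. We have just seen that this has probability zero.
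\end{proof}

\begin{lemma}\label{lem:throughput}
If $\nu^1,\nu^2$ are steady states with densities $\mu_1<\mu_2$, then $a(\nu^1)<a(\nu^2)$. Moreover, every steady state $\nu$ that has a density satisfies $a(\nu)<a_*$.
\end{lemma}
\begin{proof}
Let $p^i_m$ be the probability that network $i$ begins a private service at the origin in round $m$. The numbers of shared services differ by at most $L$, and $p^1_m\to0$ by Lemma \ref{lem:extinct}. Therefore
$$a(\nu^2)-a(\nu^1)=\lim_{n\to\infty}\frac1n\sum_{m<n}p^2_m\ge0 .$$
Suppose that this limit is zero. A ghost can disappear from a site only through a private service or an annihilation. By Lemma \ref{lem:evac},
$$h_m\le\frac{\mu_1+\mu_2}{M}+2^{4T_M}\,\PP\big(\text{one of these occurs at $0$ in rounds } m,\dots,m+T_M-1\big).$$
The last probability is $\leadsto0$ by our assumption and \eqref{eq:annih}. As $M$ is arbitrary, $h_m\leadsto0$. Proposition \ref{prop:sync} then gives $\nu^1=\nu^2$, which is impossible.

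For the second assertion, the law of large numbers for the service times gives $a(\nu)=a_*\,\nu(\eta(0)\ge1)$, and $\nu(\eta(0)=0)>0$ by Lemma \ref{lem:evac}.
\end{proof}

\subsection{Two estimates on rings}
Write $\bar\eta_\ell(x)=(2\ell+1)^{-1}\sum_{|z|\le\ell}\eta(x+z)$. The first estimate says that a departing customer sees the mean density around it.

\begin{lemma}\label{lem:identity}
Let $\pi$ be a rotation-invariant stationary law of the ring with $n>2\ell+2$ sites and $N$ customers. Then
$$\Big|\pi\big(c(0)\,\bar\eta_\ell(0)\big)-\frac{N-1}{n}\,\pi(c(0))\Big|\le\frac3{2\ell+1}.$$
\end{lemma}
\begin{proof}
Choose an even function $\phi$ on the ring such that
$$\phi(z+1)+\phi(z-1)-2\phi(z)=\frac{\mathbf 1\{|z|\le\ell\}}{2\ell+1}-\frac1n .$$
This is possible because the right-hand side is even and sums to zero. Let $\Phi(\eta)$ be the sum of $\phi(X-X')$ over all unordered pairs of distinct customers, where $X,X'$ are their positions.

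The configuration $\eta_1$ is obtained from $\eta_0$ by moving one customer from each site $x$ with $c(x)=1$, in independent symmetric directions. Perform these moves one at a time. The move from $x$ changes $\Phi$ on average by
$$\frac12\Big(\frac{K}{2\ell+1}-\frac{N-1}{n}\Big),$$
where $K$ is the current number of other customers within distance $\ell$ of $x$. This number differs from $\sum_{|z|\le\ell}\eta_0(x+z)$ by at most $3$. By stationarity the mean total change is zero, and rotation invariance gives the claim.
\end{proof}

The second estimate says that a very long queue keeps the nearby servers busy. Let $D_T(x)$ be the number of services that end at $x$ during $(0,T]$.

\begin{lemma}\label{lem:busy}
For every $z\in\Z$ and $\epsilon>0$ there is an integer $T$ such that, on every ring and for every initial configuration with $\eta(z)>T$,
$$\EE D_T(0)\ge(a_*-\epsilon)T .$$
\end{lemma}
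\begin{proof}
Let $I_t(x)$ be the idle time of server $x$ up to time $t$. By the law of large numbers for the stack at $x$, the number of jumps from $x$ in a given direction by time $t$ is $\frac12a_*(t-I_t(x))$ plus an error. The supremum of the absolute error over $t\le T$ has mean $o(T)$, uniformly in the ring and in the initial configuration.

If $x$ is empty at time $t\le T$, it has received at most as many customers as it has sent. Up to the errors above, this says that
$$I_t(x)\le\tfrac12\big(I_t(x-1)+I_t(x+1)\big)\le\tfrac12\big(I_T(x-1)+I_T(x+1)\big).$$
The supremum of $I_t(x)$ over such times is $I_T(x)$, and $I_T(x)=0$ if there are none. Hence $\iota_T(x)=\EE I_T(x)/T$, viewed as a function from $\Z$ to $[0,1]$, satisfies
$$\iota_T(x)\le\tfrac12\big(\iota_T(x-1)+\iota_T(x+1)\big)+o(1).$$
Also $\iota_T(z)=0$, because $\eta(z)>T$. Along any sequence of rings and initial configurations with $T\to\infty$, every limit point of $\iota_T$ is a bounded convex function on $\Z$ that vanishes at $z$. Such a function is identically zero. So $\iota_T(0)\to0$ uniformly, which proves the lemma.
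\end{proof}

\subsection{The thermodynamic limit}
Let $\pi_n$ be as in the theorem. These laws are tight on $(\mathbb N_0\times[0,b])^{\Z}$, since $\pi_n(\eta(0))=N_n/n$ is bounded. Let $\nu$ be a subsequential limit. It is translation invariant, and $\nu(\eta(0))\le\mu$.

We check that $\nu$ is stationary. If $u<r(x)\le u+\epsilon$, then a service ends at $x$ during $(u,u+\epsilon]$. Under a stationary law this has probability at most $\epsilon$. Hence $\nu(\eta(x)\ge1,\ r(x)=u)=0$ for every $u\in[0,b]$. Let $t<1$ and let $f$ be bounded, local and continuous. The function $\zeta\mapsto\EE_\zeta f(\zeta_t)$ is local and does not depend on the size of the ring, provided that it is large. It is continuous at every configuration in which no occupied site has residual time $0$ or $t$. So stationarity passes to the limit.

The same argument, applied to time averages, shows that each ring has a stationary law for any number of customers. Averaging it over rotations makes it rotation invariant. Thus laws $\pi_n$ as in the theorem exist for every $\mu$.

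Let $\rho=\lim_\ell\bar\eta_\ell(0)$, which exists $\nu$-almost surely and in $L^1$. Given $\rho$, the law $\nu$ is a steady state with density $\rho$. By Theorem \ref{thm:unique} and Lemma \ref{lem:throughput}, its throughput is a strictly increasing function $a(\rho)<a_*$ of $\rho$. It remains to show that $\rho=\mu$ almost surely.

Fix $\ell$ and $\epsilon>0$. For $|z|\le\ell$, let $T=T(z,\epsilon)$ be given by Lemma \ref{lem:busy}, and let $M\geq T$. A queue loses at most one customer per unit of time. By stationarity, and with $c_t(0)$ denoting the value of $c(0)$ at time $t$,
\begin{align*}
T\,\pi_n\big(c(0)(\eta(z)-M)_+\big)&=\sum_{t=0}^{T-1}\EE\big[c_t(0)(\eta_t(z)-M)_+\big]\\
&\ge\EE\big[D_T(0)(\eta_0(z)-M)_+\big]-T^2\,\pi_n(\eta(z)>M)\\
&\ge(a_*-\epsilon)\,T\,\pi_n\big((\eta(z)-M)_+\big)-\frac{T^2N_n}{nM}.
\end{align*}
Insert $\eta(z)=\eta(z)\wedge M+(\eta(z)-M)_+$ in Lemma \ref{lem:identity}, and use this bound for the second part. Note that $\pi_n((\eta(z)-M)_+)=N_n/n-\pi_n(\eta(z)\wedge M)$, and that $c(0)$ is $\nu$-almost surely continuous. Letting $n\to\infty$, then $M\to\infty$, and then $\epsilon\to0$, we find
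$$\nu\big(c(0)\,\bar\eta_\ell(0)\big)+a_*\big(\mu-\nu(\rho)\big)\le\mu\,\nu(c(0))+\frac3{2\ell+1}.$$
Now let $\ell\to\infty$ and condition on $\rho$. After rearranging, we obtain
$$\operatorname{Cov}_\nu\big(\rho,a(\rho)\big)+\big(\mu-\nu(\rho)\big)\big(a_*-\nu(a(\rho))\big)\le0 .$$
Both terms are nonnegative, so both vanish. Since $a$ is strictly increasing, the first one forces $\rho$ to be constant. Since $a(\rho)<a_*$, the second one forces this constant to be $\mu$.

Thus $\nu$ is a steady state with density $\mu$. By Theorem \ref{thm:unique} it does not depend on the subsequence, so the whole sequence $\pi_n$ converges. The monotonicity of the throughput is Lemma \ref{lem:throughput}. \qed

\section{Proof of Theorem \ref{thm:converge}}\label{sec:converge}
Couple the given network with a network started from $\nu_\mu$. The two densities are equal, so Lemma \ref{lem:extinct} shows that the ghosts of both types disappear. In particular $h_m\to0$. Proposition \ref{prop:sync} gives
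$$\frac1t\int_0^t\EE f(\zeta_u)\,du\longrightarrow\nu_\mu(f)$$
for every bounded local Lipschitz function $f$. These functions determine weak convergence. \qed

\section{Concluding remarks}
We close with the cases that our arguments do not reach. For $q\ne1/2$ we have proved uniqueness, but not existence at every density. Lemmas \ref{lem:extinct}, \ref{lem:identity} and \ref{lem:busy} all use symmetry. The bound on the service times is essential in Lemma \ref{lem:delay}, since a single long private service would produce a long delay.

The coupling and Lemma \ref{lem:delay} do not use the geometry of the line. The count of sign changes does. On $\Z^d$ with $d\ge2$, one would need another way to show that a bounded stationary field of delays is constant.

Dickman, Rolla and Sidoravicius \cite{DRS} raised the analogous question for the active phase of activated random walks, and our method does not answer it. In that model an extra particle can wake a particle that would otherwise have slept for an arbitrarily long time, so the delays are no longer bounded.

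\end{document}
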